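# The local and Boolean dimensions of the Boolean lattice are linear

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal B_n$ be the lattice of subsets of $[n]$. We prove that its local dimension is at least $n/(3\sqrt3)$, even in the fractional relaxation of Smith and Trotter. This disproves Lewis's conjecture that the local dimension is $\Theta(n/\log n)$. We also prove that the Boolean dimension of $\mathcal B_n$ is at least $n/15$, which answers a question of Briański, Hodor, La, Micek and Michno. Finally, we show that the relative dimension of $\mathcal B_n$ lies between $\Omega(\sqrt n)$ and $O(\sqrt n\log^2 n)$. The previous bounds were $\Omega(\log\log n/\log\log\log n)$ and $O(n)$.

## 1. Introduction

### Definitions

Let $P$ be a finite poset with at least two elements. A *partial linear extension* (ple) of $P$ is a linear extension $L$ of a subposet of $P$. It *separates* the ordered pair $(x,y)$ if $x,y\in L$ and $y<_Lx$. A *local realizer* is a family of ples that separates every pair $(x,y)$ with $x\not\le y$. The *load* of an element is the number of these ples that contain it.

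- The *local dimension* $\operatorname{ldim}(P)$, introduced by Ueckerdt, is the least possible maximum load of a local realizer.
- The *relative dimension* $\operatorname{rdim}(P)$ [5] is the least possible average load.
- A *fractional local realizer* [10] gives each ple a weight $w(L)\ge0$ so that every pair with $x\not\le y$ is separated with total weight at least $1$. Its load is $\lambda(x)=\sum_{L\ni x}w(L)$. The *fractional local dimension* $\operatorname{fldim}(P)$ is the least possible maximum load.
- The *Boolean dimension* $\operatorname{bdim}(P)$ [9] is the least $d$ for which there are linear orders $L_1,\dots,L_d$ on the ground set with the following property. For distinct $x,y$, the set $\{i:x<_{L_i}y\}$ determines whether $x<y$ in $P$. These orders need not be linear extensions. Some authors also impose a condition for $x=y$, and our lower bound holds under either convention.

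All four parameters are at most the Dushnik–Miller dimension $\dim(P)$, and $\operatorname{fldim}(P)\le\operatorname{ldim}(P)$.

### Previous results

It is classical that $\dim(\mathcal B_n)=n$. For the variants above, the order of growth was unknown.

**Local dimension.** Kim, Martin, Masařík, Shull, Smith, Uzzell and Wang [7] proved $\operatorname{ldim}(\mathcal B_n)=\Omega(n/\log n)$. Lewis [8] and Damásdi et al. [3] improved this to $(1-o(1))n/\log_2n$. Hodor and Sordyl [6] proved the upper bound $\lceil5n/7\rceil$. Lewis [8, Conjecture 1] conjectured that the truth is $\Theta(n/\log n)$. The problem is recorded as open in [5] (September 2026).

**Boolean dimension.** Briański, Hodor, La, Micek and Michno [1] proved
$$n/\log_2(n+1)\le\operatorname{bdim}(\mathcal B_n)\le\lceil5n/6\rceil.$$
They asked for the order of magnitude [1, Question 1] and expected it to be $o(n)$.

**Relative dimension.** Dürrschnabel, Hodor, Micek, Stumme and Trotter [5] proved
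$$c\,\frac{\log\log n}{\log\log\log n}\le\operatorname{rdim}(\mathcal B_n)\le\frac{2n+1}3$$
and asked for the asymptotic behaviour [5, Question 2].

### New results

We settle the first two problems up to constant factors, and the third up to a factor $O(\log^2n)$.

**Theorem 1.** For every $n\ge1$,
$$\operatorname{ldim}(\mathcal B_n)\ge\operatorname{fldim}(\mathcal B_n)\ge\frac n{3\sqrt3}.$$

**Theorem 2.** For every $n\ge1$, $\operatorname{bdim}(\mathcal B_n)\ge n/15$.

**Theorem 3.** As $n\to\infty$,
$$(1-o(1))\sqrt{\frac n{2\pi}}\le\operatorname{rdim}(\mathcal B_n)\le O(\sqrt n\log^2n).$$

The method also applies to the subposet $\mathcal B_n(a,b)$ formed by the sets of sizes $a$ and $b$.

**Theorem 4.** Let $0<a<b<n$. In a fractional local realizer of $\mathcal B_n(a,b)$, let $\lambda_a$ and $\lambda_b$ be the average loads of the two layers. Then
$$\Big(\frac1a+\frac2{b-a}\Big)\lambda_a+\Big(\frac1{n-b}+\frac2{b-a}\Big)\lambda_b\ge2.$$

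So two layers already have local dimension $\Theta(n)$ whenever $a$, $b-a$ and $n-b$ are all $\Omega(n)$. Together with an upper bound of Lewis [8, Section 4], Theorem 4 gives
$$a(1-2a/n)\le\operatorname{ldim}\mathcal B_n(a,n-a)\le a+2\qquad(0<a<n/2).$$
This is asymptotically exact when $a\to\infty$ and $a=o(n)$.

By Dilworth [4], the dimension $k$ of a finite distributive lattice $D$ with $|D|\ge2$ is the width of its poset of join-irreducibles. The joins of subsets of a largest antichain of join-irreducibles form a copy of $\mathcal B_k$. Theorems 1 and 2 therefore give
$$\operatorname{ldim}(D)\ge\frac{\dim(D)}{3\sqrt3},\qquad\operatorname{bdim}(D)\ge\frac{\dim(D)}{15}.$$
This also disproves [8, Conjecture 2], which predicts local dimension $\sim cn/\log_tn$ for the $n$th power of a $t$-element chain.

### The method

We start from the idea of Smith and Trotter [10]. They relax local dimension to a linear program and average its constraints. What remains is an extremal problem about a single ple: how many pairs can it separate, relative to its size? They solve this for $\mathcal B_n(1,d)$ using a nesting property. A set placed below the $r$ highest singletons of a ple must avoid all $r$ corresponding points.

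Singletons cannot give a linear bound, since all pairs $(\{i\},B)$ with $i\notin B$ can be separated with load $O(n/\log n)$ [6, 8]. We instead apply the nesting property at every set, both to its upper covers and to its lower covers. The pairs over which we average are obtained from a cover relation by randomly shrinking its top and randomly enlarging its bottom. Section 2 carries this out and proves Theorems 1 and 4 and the lower bound in Theorem 3.

Sections 3 and 4 give separate arguments for Theorem 2 and for the upper bound in Theorem 3.

### Conventions

We write $N-i$, $M+i$ and $S^c$ for $N\setminus\{i\}$, $M\cup\{i\}$ and $[n]\setminus S$.

To *sort* a family of sets by a key that is nondecreasing under inclusion means to order it by that key, breaking ties by a fixed linear extension of $\mathcal B_n$. The result is a ple.

Every ple $L$ of $\mathcal B_n$ is the restriction of a linear extension of $\mathcal B_n$. To see this, give each set $S$ as its key the largest position in $L$ of a subset of $S$, or $0$ if there is none, and sort. On $L$ this key equals the position.

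## 2. Local dimension

Let $0<\theta<1$. A *$\theta$-thinning* of a finite set $N$ is a random subset $Z\subseteq N$ such that
$$\Pr(i\in Z)=\theta\quad(i\in N),\qquad\Pr(I\subseteq Z)\le\theta^{|I|}\quad(I\subseteq N).$$
Keeping each point independently with probability $\theta$ gives a $\theta$-thinning. So does choosing a uniformly random subset of size $\theta|N|$, when this is an integer.

Define
$$\varphi_\theta(x)=\sum_{r\ge1}\min(x,\theta^r)^2,\qquad\kappa(\theta)=\sup_{0<x\le1}\frac{\varphi_\theta(x)}{\theta^2x}.$$

**Lemma 5.** We have $\kappa(\theta)\le\dfrac1{\theta(1-\theta)}$ and $\kappa(1/\sqrt3)=\dfrac{3\sqrt3}2$.

*Proof.* The first claim follows from $\min(x,\theta^r)^2\le x\theta^r$.

For $j\ge0$ and $\theta^{j+1}\le x\le\theta^j$ we have $\varphi_\theta(x)=jx^2+\theta^{2j+2}/(1-\theta^2)$. So $\varphi_\theta(x)/x$ is convex on this interval, and it suffices to consider the points $x=\theta^j$. For $\theta=1/\sqrt3$ its value at such a point is $(j+\frac12)3^{-j/2}$. This equals $1/2$ at $j=0$ and $\sqrt3/2$ at $j=1$. It decreases from then on, since $5/3<\sqrt3$. Dividing by $\theta^2$ gives the second claim. ∎

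The next lemma is the nesting property.

**Lemma 6.** Let $\prec$ be a linear extension of $\mathcal B_n$, and let $X\subseteq\mathcal B_n$.

(a) If $Z$ is a $\theta$-thinning of $N\subseteq[n]$, then
$$\sum_{i\in N}\Pr(Z\in X,\ N-i\prec Z\mid i\in Z)^2\le\kappa(\theta)\Pr(Z\in X).$$

(b) If $Z^c$ is a $\theta$-thinning of $M^c$, where $M\subseteq[n]$, then
$$\sum_{i\notin M}\Pr(Z\in X,\ Z\prec M+i\mid i\notin Z)^2\le\kappa(\theta)\Pr(Z\in X).$$

*Proof.* (a) Put $x=\Pr(Z\in X)$, and enumerate $N$ so that $N-i_1\prec N-i_2\prec\cdots$. If $i_j\notin Z$ for some $j\le r$, then $Z\subseteq N-i_j$, and so $Z\preceq N-i_j\preceq N-i_r$. Hence $N-i_r\prec Z$ forces $\{i_1,\dots,i_r\}\subseteq Z$. It follows that
$$\Pr(Z\in X,\ N-i_r\prec Z\mid i_r\in Z)\le\frac{\min(x,\theta^r)}\theta.$$
Square this and sum over $r$.

(b) Complement all sets, reverse the order, and apply (a). ∎

An *edge* is a pair $(M,N)$ with $N=M+i$ for some $i\notin M$. We call $M$ its bottom and $N$ its top.

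**Proposition 7.** Let $E$ be a set of edges. For each top $N$ of an edge of $E$, let $N^-$ be a $\theta$-thinning of $N$. For each bottom $M$, let $M^+$ be the complement of a $\theta'$-thinning of $M^c$. Let $P$ be a subposet of $\mathcal B_n$ containing all possible values of these random sets. Then the load $\lambda$ of any fractional local realizer $w$ of $P$ satisfies
$$2|E|\le\kappa(\theta)\sum_N\mathbb E\,\lambda(N^-)+\kappa(\theta')\sum_M\mathbb E\,\lambda(M^+),$$
where the sums run over the distinct tops and the distinct bottoms.

*Proof.* Let $e=(M,N)\in E$ with $N=M+i$. Let $A_e$ be $N^-$ conditioned on containing $i$. Independently, let $B_e$ be $M^+$ conditioned on avoiding $i$. Then $A_e\not\subseteq B_e$ always, so
$$1\le\sum_Lw(L)\Pr\big(L\text{ separates }(A_e,B_e)\big).\tag{1}$$

Fix a ple $L$ with ground set $X$, and extend it to a linear extension $\prec$ of $\mathcal B_n$. Put
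$$\alpha_e=\Pr(A_e\in X,\ M\prec A_e),\qquad\beta_e=\Pr(B_e\in X,\ B_e\prec N).$$
If $L$ separates $(A_e,B_e)$, then both sets lie in $X$ and
$$M\preceq B_e\prec A_e\preceq N.$$
By independence, this happens with probability at most $\alpha_e\beta_e\le(\alpha_e^2+\beta_e^2)/2$.

Group the terms $\alpha_e^2$ by the top of $e$, and the terms $\beta_e^2$ by the bottom of $e$. Lemma 6 gives
$$2\sum_{e\in E}\Pr\big(L\text{ separates }(A_e,B_e)\big)\le\kappa(\theta)\sum_N\Pr(N^-\in X)+\kappa(\theta')\sum_M\Pr(M^+\in X).$$
Multiply by $w(L)$, sum over $L$, and use (1). ∎

**Proof of Theorem 1.** Let $E$ consist of all $n2^{n-1}$ edges, and use independent thinnings with $\theta=\theta'=1/\sqrt3$. If every load is at most $d$, then Proposition 7 and Lemma 5 give
$$n2^n\le2\cdot\frac{3\sqrt3}2\cdot2^nd.$$
Hence $d\ge n/(3\sqrt3)$. ∎

**Proof of Theorem 4.** Let $m=\lfloor(a+b)/2\rfloor$. Then $a\le m<b$, and both $m+1-a$ and $b-m$ are at least $(b-a)/2$. Let $E$ consist of all edges with $|M|=m$. There are $|E|/(m+1)$ tops and $|E|/(n-m)$ bottoms.

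Let $N^-$ be a uniform $a$-subset of $N$, and let $M^+$ be a uniform $b$-set containing $M$. Thus
$$\theta=\frac a{m+1},\qquad\theta'=\frac{n-b}{n-m}.$$
By symmetry, $\mathbb E\lambda(N^-)$ averages to $\lambda_a$ over the tops, and $\mathbb E\lambda(M^+)$ averages to $\lambda_b$ over the bottoms. Proposition 7 and Lemma 5 give
$$2\le\frac{\kappa(\theta)}{m+1}\lambda_a+\frac{\kappa(\theta')}{n-m}\lambda_b\le\Big(\frac1a+\frac1{m+1-a}\Big)\lambda_a+\Big(\frac1{n-b}+\frac1{b-m}\Big)\lambda_b.$$
The theorem follows. ∎

**Proof of the lower bound in Theorem 3.** Take a local realizer of $\mathcal B_n$, and let $\lambda_a$ be the average load of layer $a$. Restricting it to layers $a$ and $n-a$ and applying Theorem 4 gives
$$\frac{\lambda_a+\lambda_{n-a}}2\ge a\Big(1-\frac{2a}n\Big)\qquad(0<a<n/2).$$
This also holds trivially for $a=0$ and $a=n/2$.

Let $S$ be a uniformly random subset of $[n]$, and put $Y=|S|-n/2$. For $a=n/2-|Y|$ the right side equals $|Y|-2Y^2/n$. Since $|S|$ and $n-|S|$ have the same distribution, the average load is at least
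$$\mathbb E|Y|-\frac2n\mathbb EY^2=\mathbb E|Y|-\frac12=(1-o(1))\sqrt{\frac n{2\pi}}.\qquad∎$$

## 3. Boolean dimension

The orders are now arbitrary, so the nesting property is unavailable. We split each comparison dyadically into rectangles and show that the contributions of successive scales decay geometrically. Chattopadhyay, Lovett and Vinyals [2] used this strategy against communication protocols with oracles. We give an entropy version of it, based on a hypercontractive inequality.

Throughout this section, $(A,B)$ is uniform among the $3^n$ pairs with $A\subseteq B\subseteq[n]$. Its $n$ coordinates are independent.

**Lemma 8.** For all $f,g:\mathcal B_n\to[0,\infty)$,
$$\mathbb E[f(A)g(B)]\le\big(\mathbb E[f(A)^{3/2}]\big)^{2/3}\big(\mathbb E[g(B)^{3/2}]\big)^{2/3}.$$

*Proof.* First let $n=1$. By homogeneity and continuity we may assume that $f(\emptyset)=g(\{1\})=1$, $f(\{1\})=s^2$ and $g(\emptyset)=t^2$, with $s,t\ge0$. After cubing, the claim becomes
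$$3(1+s^2+t^2)^3\le(2+s^3)^2(2+t^3)^2.$$
Apply Hölder's inequality, with exponents $3/2$ and $3$, to the vectors $(2^{2/3},s^2)$ and $(2^{-2/3}(1+t^2),1)$. It gives
$$(1+s^2+t^2)^3\le(2+s^3)^2\cdot\frac{(1+t^2)^3+4}4.$$
The claim now follows from the identity
$$4(2+t^3)^2-3\big((1+t^2)^3+4\big)=(t-1)^4(t^2+4t+1)\ge0.$$

For $n>1$, condition on $a=A\cap\{n\}$ and $b=B\cap\{n\}$. By induction, the conditional expectation of $f(A)g(B)$ is at most $F(a)G(b)$, where
$$F(a)=\mathbb E[f(A)^{3/2}\mid a]^{2/3},\qquad G(b)=\mathbb E[g(B)^{3/2}\mid b]^{2/3}.$$
Apply the case $n=1$ to $F$ and $G$. ∎

**Proof of Theorem 2.** Let $L_1,\dots,L_d$ witness the Boolean dimension of $\mathcal B_n$. Put
$$\pi(S)=\tfrac12\big(\Pr(A=S)+\Pr(B=S)\big)>0.$$
For each $i$, partition $[0,1)$ into half-open intervals $J_i(S)$ of lengths $\pi(S)$, arranged in the order $L_i$. Given $(A,B)$, choose $U_i\in J_i(A)$ and $V_i\in J_i(B)$ uniformly, with all choices independent.

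Let $\tau_i$ be the first position at which the binary expansions of $U_i$ and $V_i$ differ. It is finite almost surely. Let $\sigma_i$ be the string of the first $\tau_i$ digits of $U_i$. We bound the Shannon entropy of $\sigma=(\sigma_1,\dots,\sigma_d)$ in two ways.

*Upper bound.* Fix $i$ and an interval $I\subseteq[0,1)$. Put $f(S)=|I\cap J_i(S)|/\pi(S)$. Then $0\le f\le1$ and $\mathbb Ef(A)+\mathbb Ef(B)=2|I|$. By Lemma 8 and the AM–GM inequality,
$$\Pr(U_i,V_i\in I)=\mathbb E[f(A)f(B)]\le\big(\mathbb Ef(A)\,\mathbb Ef(B)\big)^{2/3}\le|I|^{4/3}.$$
Summing over the $2^j$ dyadic intervals of length $2^{-j}$ gives $\Pr(\tau_i>j)\le2^{-j/3}$. Therefore
$$\mathbb E\tau_i\le\frac1{1-2^{-1/3}}<5.$$

The function $q(s)=\frac14(2/5)^{|s|}$ is a probability distribution on nonempty binary strings. By Gibbs' inequality,
$$H(\sigma_i)\le\mathbb E\log\frac1{q(\sigma_i)}\le\log\big(4\cdot(5/2)^5\big)<15\log\frac32.$$
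The last step uses $4\cdot(5/2)^5<391$ and $(3/2)^{15}>437$. Hence $H(\sigma)\le15d\log(3/2)$.

*Lower bound.* Fix a value $s$ of $\sigma$ that has positive probability. Let $\Gamma$ be the set of pairs $(S,T)$ with $\Pr(A=S,\,B=T,\,\sigma=s)>0$. We claim that $|\Gamma|\le2^n$. This is clear if $S=T$ for every pair in $\Gamma$, so suppose that $(S_0,T_0)\in\Gamma$ with $S_0\subsetneq T_0$.

The string $s_i$ determines two disjoint dyadic intervals $I_i\ni U_i$ and $I_i'\ni V_i$. Let $S$ be the first coordinate of a pair in $\Gamma$, and let $T$ be the second coordinate of a possibly different pair in $\Gamma$. Then $J_i(S)$ meets $I_i$, and $J_i(T)$ meets $I_i'$. If $S\ne T$, it follows that $S<_{L_i}T$ exactly when $I_i$ lies to the left of $I_i'$. So $(S,T)$ compares in all $d$ orders as $(S_0,T_0)$ does, and therefore $S\subseteq T$. This inclusion also holds if $S=T$.

Let $C$ be the union of all first coordinates of pairs in $\Gamma$. We have shown that every $(S,T)\in\Gamma$ satisfies $S\subseteq C\subseteq T$. Hence $|\Gamma|\le2^{|C|}2^{n-|C|}=2^n$, as claimed.

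Thus every value of $\sigma$ has probability at most $(2/3)^n$, and $H(\sigma)\ge n\log(3/2)$. Comparing the two bounds gives $n\le15d$. ∎

## 4. A local realizer with small average load

We describe a set by the members of a fixed random list that it contains. The listed sets have size about $\sqrt n$, as in Talagrand's random monotone function [11]. A typical set contains only $O(\sqrt n\log n)$ of them and is their union. We then separate these short descriptions by hashing.

Let $\mu$ be the uniform probability measure on $\mathcal B_n$. The *cost* of a family of ples is its average load, $2^{-n}\sum_L|L|$. Given a list $T_1,\dots,T_R$ of subsets of $[n]$, with repetitions allowed, put
$$\Phi(S)=\{t\in[R]:T_t\subseteq S\},\qquad\|\Phi\|=\big(\mathbb E_{S\sim\mu}|\Phi(S)|^2\big)^{1/2}.$$
Throughout this section $n$ is sufficiently large, $\ell=\lceil\log_2n\rceil$, and $z^*=\lceil\sqrt{\ln n}\,\rceil$.

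**Lemma 9.** Let $R\le2^n$ and $W\subseteq\mathcal B_n$. There is a family of ples of cost at most $7\ell(1+\|\Phi\|)\sqrt{\mu(W)}$ that separates every pair $(A,B)\in W^2$ with $\Phi(A)\not\subseteq\Phi(B)$.

*Proof.* Assume $W\ne\emptyset$, and put $K=1+\lfloor\|\Phi\|/\sqrt{\mu(W)}\rfloor$. The average of $|\Phi(S)|^2$ over $S\in W$ is at most $K^2$. Hence the average of $|\Phi(S)|$ over $W$ is at most $K$.

*Construction.* Let $q_j=K\cdot2^{2^j}$ for $0\le j\le\ell$, so that $q_{j+1}=q_j^2/K$. Take a rooted forest with $q_j$ nodes at depth $j$, in which each node at depth $j<\ell$ has $q_j/K$ children. It has $q_\ell\ge2^n$ leaves. Assign the indices in $[R]$ to leaves by a uniformly random injection.

For a node $v$, let $\Phi_v(S)$ be the set of indices in $\Phi(S)$ assigned to the subtree rooted at $v$. Let $X_v$ consist of the sets $S\in W$ for which at least one of the following holds:

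1. $v$ is a root;
2. $\Phi_v(S)\ne\emptyset$;
3. $v$ has a parent $u$, and $|\Phi_u(S)|\ge2$.

Form two ples by sorting $X_v$ by each of the keys
$$\max\{t:t\in\Phi_v(S)\},\qquad\max\{-t:t\in\Phi_v(S)\},$$
where $\max\emptyset=-\infty$. Both keys are nondecreasing under inclusion.

*Separation.* Let $A,B\in W$ and $t\in\Phi(A)\setminus\Phi(B)$. On the path from a root to the leaf of $t$, let $v$ be the first node with $|\Phi_v(B)|\le1$. Such a node exists, because the leaf qualifies. Then $A\in X_v$ by condition 2, and $B\in X_v$ by condition 1 or 3.

If $\Phi_v(B)$ is empty, both ples at $v$ separate $(A,B)$. Otherwise $\Phi_v(B)=\{s\}$ with $s\ne t$. The first ple separates $(A,B)$ if $s<t$, and the second does if $s>t$.

*Cost.* Two distinct indices lie below the same node of depth $j$ with probability at most $1/q_j$. So the expected number of nodes $u$ of depth $j$ with $|\Phi_u(S)|\ge2$ is at most $|\Phi(S)|^2/(2q_j)$. For $S\in W$, the expected number of nodes $v$ with $S\in X_v$ is therefore at most
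$$2K+\ell|\Phi(S)|+\sum_{j=0}^{\ell-1}\frac{q_j}K\cdot\frac{|\Phi(S)|^2}{2q_j}.$$
The average of this over $W$ is at most $2K+\ell K+\ell K/2\le\frac72\ell K$. Each node carries two ples, so some injection gives cost at most
$$7\ell K\mu(W)\le7\ell(1+\|\Phi\|)\sqrt{\mu(W)}.\qquad∎$$

Call $S$ *covered* by the list if $S=\bigcup_{t\in\Phi(S)}T_t$. If $A$ is covered and $A\not\subseteq B$, then $\Phi(A)\not\subseteq\Phi(B)$.

**Lemma 10.** For every integer $z$ with $1\le z\le z^*$, there is a list of at most $2^n$ sets such that
$$1+\|\Phi\|\le30e^{4z}\sqrt n\ln n$$
and the uncovered sets have measure at most $6e^{-2z^2}$.

*Proof.* Put
$$h=\lceil\sqrt n\,\rceil,\qquad k=\lceil2e^{4z}\sqrt n\ln n\rceil,\qquad R=2^hk.$$
For large $n$ we have $R\le2^n$ and $h^2\le2n$. Choose the $T_t$ independently, each as the set of values of $h$ independent uniform samples from $[n]$.

Write $|S|=(1+\xi)n/2$. For fixed $S$, the variable $|\Phi(S)|$ is binomial with mean $k(1+\xi)^h\le ke^{h\xi}$. Its second moment is therefore at most $ke^{h\xi}+k^2e^{2h\xi}$. Under $\mu$, the variable $\xi$ is the mean of $n$ independent signs, so $\mathbb E_\mu e^{y\xi}\le e^{y^2/(2n)}$ for every real $y$. Averaging over the list, we get
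$$\mathbb E\|\Phi\|^2\le ek+e^4k^2\le58k^2.\tag{2}$$

Now fix $S$ with $|S|\ge n/2-z\sqrt n$, and fix $i\in S$. Consider the event that exactly one of the $h$ samples equals $i$ and the others lie in $S-i$. It shows that
$$\Pr(i\in T_t\subseteq S)\ge\frac hn\Big(\frac{|S|-1}n\Big)^{h-1}\ge\frac{2^{1-h}}{\sqrt n}\Big(1-\frac{3z}{\sqrt n}\Big)^{\sqrt n}\ge\frac{2^{1-h}e^{-4z}}{\sqrt n}\ge\frac{4\ln n}R.$$
The third inequality holds for large $n$, uniformly in $z$, since $z^*=o(\sqrt n)$. So with probability at least $1-n^{-4}$, some listed subset of $S$ contains $i$. Hence $S$ is uncovered with probability at most $n^{-3}$.

By Hoeffding's inequality, the sets of size less than $n/2-z\sqrt n$ have measure at most $e^{-2z^2}$. Since $2(z^*)^2\le3\ln n$ for large $n$,
$$\mathbb E\,\mu(\text{uncovered sets})\le e^{-2z^2}+n^{-3}\le2e^{-2z^2}.\tag{3}$$

By Markov's inequality, there is a list for which both quantities are at most three times the bounds in (2) and (3). For this list $\|\Phi\|\le14k$, and both conclusions follow. ∎

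**Proof of the upper bound in Theorem 3.** For each $z=1,\dots,z^*$, fix a list as in Lemma 10. Put $W_1=\mathcal B_n$. Let $W_{z+1}$ consist of those $S\in W_z$ for which $S$ or $S^c$ is uncovered by the $z$th list. Each $W_z$ is closed under complementation, and
$$\mu(W_z)\le12e^{-2(z-1)^2}\qquad(1\le z\le z^*+1).$$

We take the following ples.

- For each $z\le z^*$, take the family $\mathcal L_z$ given by Lemma 9 for $W_z$ and the $z$th list.
- For each $z\le z^*$, take the family $\mathcal L_z'$ obtained from $\mathcal L_z$ by complementing every set and reversing every order.
- For each $i\in[n]$, take $W_{z^*+1}$ sorted by the indicator of $i\in S$.

To see that these form a local realizer, let $A\not\subseteq B$, and let $z$ be the largest index with $A,B\in W_z$. If $z=z^*+1$, the last group separates $(A,B)$. Otherwise $A\notin W_{z+1}$ or $B\notin W_{z+1}$. In the first case $A$ is covered by the $z$th list, so $\mathcal L_z$ separates $(A,B)$. In the second case $B^c$ is covered and $B^c\not\subseteq A^c$. Then $\mathcal L_z$ separates $(B^c,A^c)$, so $\mathcal L_z'$ separates $(A,B)$.

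The total cost is at most
$$\sum_{z=1}^{z^*}14\ell\cdot30e^{4z}\sqrt n\ln n\cdot\sqrt{12}\,e^{-(z-1)^2}+n\cdot\frac{12}{n^2}.$$
Since $\sum_{z\ge1}e^{4z-(z-1)^2}$ converges, this is $O(\sqrt n\log^2n)$. ∎

## 5. What remains open

Local and Boolean dimension are subadditive under products [1, 7]. By Fekete's lemma the following limits exist, and Theorems 1 and 2 together with [1, 6] give
$$\frac1{3\sqrt3}\le\lim_{n\to\infty}\frac{\operatorname{ldim}(\mathcal B_n)}n\le\frac57,\qquad\frac1{15}\le\lim_{n\to\infty}\frac{\operatorname{bdim}(\mathcal B_n)}n\le\frac56.$$
We have not determined these constants. For relative dimension, Theorem 3 fixes the exponent at $1/2$, but we do not know whether a logarithmic factor is necessary.
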